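\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Non-Gaussianity in quenched diffusivity landscapes: cumulants of all
orders and annealed modelling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An equilibrated tracer in a frozen diffusivity landscape performs Brownian yet
non-Gaussian diffusion. For landscapes with a finite range of dependence and
arbitrary disorder strength we prove long-time laws for all displacement
cumulants in all dimensions $d$. The cumulant of order $2n$ is at most linear
in time for $2n<d+2$. For $2n>d+2$ it grows as $(-1)^nt^{n-d/2}$, with an
explicit amplitude. Gaussian diffusing-diffusivity models therefore miss the
sign of the sixth cumulant even in three dimensions. We also show that each
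landscape defines a unique multi-rate mobile-immobile model with the same
second and fourth moments at all times, and that this model recovers every
anomalous cumulant asymptotically.
\end{abstract}

\section{Introduction}

Much of statistical physics relies on the ability of large systems to forget.
In the theory of Einstein and Smoluchowski a tracer forgets its surroundings
after a short time, and a Gaussian probability density function (PDF) follows.
Since the discovery of long-time tails \cite{alder} it has been known that
forgetting can be slow even when the diffusion coefficient is well defined.

Single particle tracking has renewed the interest in this question. Many
systems show a linear mean squared displacement (MSD) together with a
non-Gaussian PDF, a combination called Brownian yet non-Gaussian (BnG)
diffusion \cite{granick}. Metzler and Chechkin \cite{review} survey the models
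proposed for it, from superstatistics and diffusing diffusivity
\cite{gary,prx} to mobile-immobile dynamics \cite{mora}. These models are
\emph{annealed\/}: the mobility evolves independently of the position. Their
review names the analytical treatment of \emph{quenched\/} media as an open
challenge. It also argues that annealed models should be reasonable in three
dimensions, where returns are rare.

Here we solve the quenched problem at the level of the long-time displacement
cumulants (Theorem \ref{main}). In three dimensions, a description with a
finite memory time gives the correct growth of the fourth cumulant, but of no
higher even cumulant. We then extend the mobile-immobile model of
\cite{review} to a spectrum of rates, determined exactly by the landscape, and
show that this removes the discrepancy (Theorem \ref{partner}).

\section{Non-Gaussian diffusion in a frozen medium}

\subsection{Phenomenology and earlier theory}

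BnG dynamics in a static environment was observed for colloids in micropillar
arrays \cite{yael}. Its natural model is the trap model, whose MSD is exactly
linear for equilibrium initial conditions \cite{haus}. In the continuum this is
It\^o diffusion with a position-dependent diffusivity, which Postnikov,
Chechkin and Sokolov singled out as a model for BnG \cite{postnikov}. The
central peak of the PDF in such media was studied in \cite{luo,pacheco}, and
the far tails at fixed time in \cite{defaveri}.

The work closest to ours concerns the fourth moment. Ernst, Machta, Dorfman and
van Beijeren \cite{ernst} predicted, by phenomenological mode-coupling theory,
a $t^{-d/2}$ tail of the correlation function behind the super-Burnett
coefficient. Denteneer and Ernst \cite{denteneer} obtained diagrammatic
low-frequency expansions for chains. Recently Bagchi \cite{bagchi} used a
mobility-memory approximation to find that the non-Gaussian parameter decays as
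$t^{-1/2}$, $(\ln t)/t$ and $1/t$ for $d=1$, $d=2$ and $d\ge3$. The first four
moments of general annealed models are given in \cite{lanoiselee}. For fluids,
mode-coupling arguments predicted long ago that higher Burnett coefficients
diverge \cite{deschepper}.

The fourth-order exponents below are therefore not new. What we add is the
asymptotic law at every order and in every dimension, with its amplitude and
with a proof that does not assume weak disorder, together with the equivalent
annealed model.

\subsection{Quantifying non-Gaussianity}
\label{model}

Let $\tau(y)=1/D(y)>0$ be a jointly measurable, stationary and ergodic random
field on $\mathbb{R}^d$. We assume throughout that $\E D^q<\infty$ for all
$q>0$ and that $\E\tau<\infty$, and we choose the time unit so that $\E\tau=1$.
Let $B$ be an independent Brownian motion with generator $\nabla^2$ and first
coordinate $B^1$. The tracer position is
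\begin{equation}
X(t)=B_{A^{-1}(t)},\qquad A(u)=\int_0^u\tau(B_v)\,dv,
\end{equation}
which is It\^o diffusion with generator $D(y)\nabla^2$. The symbol $\E$
averages over both $B$ and the landscape.

The equilibrium concentration is proportional to $\tau$. Averaging over
equilibrium starting points in one infinite sample thus amounts to
$\langle\,\cdot\,\rangle=\E[\tau(0)\,\cdot\,]$. For the first coordinate $x(t)$
of $X(t)$ we write $F(k,t)=\langle e^{ikx(t)}\rangle$, and we denote its
moments by $m_j(t)$ and its cumulants by $\kappa_j(t)$. A Gaussian has
$\kappa_j=0$ for $j\ge3$, and the kurtosis is $3+\kappa_4/m_2^2$.

Jensen's inequality gives $(A(u)/u)^{-q}\le u^{-1}\int_0^uD(B_v)^q\,dv$, so that
\begin{equation}
\label{jensen}
\Pr(A(u)\le t\mid B)\le\min\{1,(t/u)^q\,\E D^q\}\qquad\text{for all }q>0.
\end{equation}

\begin{lemma}
\label{exact}
The function $F$ is even in $k$, and
\begin{equation}
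\label{F}
F(k,t)=1-k^2t+k^4\,\E\int_0^\infty e^{ikB^1_u}\,(t-A(u))_+\,du .
\end{equation}
\end{lemma}

\begin{proof}
In a fixed landscape, Dynkin's formula at the stopping time $A^{-1}(t)$ reads
\begin{equation}
\label{dynkin}
\E_Be^{ikx(t)}=1-k^2\int_0^\infty\E_B\big[e^{ikB^1_u}\mathbf{1}_{A(u)<t}\big]du .
\end{equation}
For fixed $u$, shift the landscape by $B_u$ and replace $B_v$ by $B_{u-v}-B_u$.
This reversal preserves the joint law and $A(u)$. It changes the sign of $B_u$
and exchanges $\tau(0)$ with $\tau(B_u)$. In particular
$\E[\tau(0)A^{-1}(t)]=t$, so we may average (\ref{dynkin}) with the weight
$\tau(0)$. The reversal and the substitution $v=A(u)$ give
$F=1-k^2\int_0^t\E e^{-ikx(v)}dv$. Inserting (\ref{dynkin}) again yields
(\ref{F}) with $-k$ in the exponent. A further reversal shows that this sign is
immaterial.
\end{proof}

By (\ref{jensen}) we may differentiate (\ref{F}) any number of times. The MSD
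is exactly Brownian, $m_2=2t$, and for $n\ge2$
\begin{equation}
\label{moments}
m_{2n}(t)=\frac{(2n)!}{(2n-4)!}\,\E\int_0^\infty(B^1_u)^{2n-4}(t-A(u))_+\,du\le Ct^n .
\end{equation}
The Laplace transform of (\ref{F}) is
\begin{equation}
\label{Fhat}
\hat F(k,s)=\frac1s-\frac{k^2}{s^2}+\frac{k^4}{s^2}G(k,s),\qquad
G(k,s)=\E\int_0^\infty e^{ikB^1_u-sA(u)}du .
\end{equation}
We put $U(s)=G(0,s)$, so that $\hat m_4=24U/s^2$.

\subsection{Quenched-diffusivity models}

We say that the landscape has range $\ell$ if its restrictions to any two sets
at a distance greater than $\ell$ are independent. Its zero-wavenumber
structure factor is
\begin{equation}
S=\int\chi(y)\,dy\ge0,\qquad\chi(y)=\mathrm{Cov}(\tau(0),\tau(y)).
\end{equation}

\begin{theorem}
\label{main}
Let the landscape have a finite range, and let $\E\tau^p<\infty$ for some
$p>\max(2,1+d/2)$. There is a $\delta>0$ such that the following holds for each
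$n\ge2$ as $t\to\infty$. If $2n<d+2$, then $\kappa_{2n}(t)/t$ has a finite
limit. Otherwise
\begin{equation}
\label{law}
\kappa_{2n}(t)=\frac{(-1)^n(2n)!\,S}{(4\pi)^{d/2}(n-2)!}\,t\ln t+O(t)
\qquad\text{if }2n=d+2,
\end{equation}
\begin{equation}
\label{law2}
\kappa_{2n}(t)=\frac{(-1)^n(2n)!\,S\;t^{n-d/2}}
{(4\pi)^{d/2}(n-2)!\,(n-\frac d2)(n-1-\frac d2)}+O(t^{n-d/2-\delta})
\qquad\text{if }2n>d+2 .
\end{equation}
\end{theorem}

The proof occupies sections \ref{cutoff} to \ref{inversion}. Physical units are
restored by replacing $t$ with $t/\E\tau$ and $S$ with $S/(\E\tau)^2$. For
$S>0$ the lowest anomalous cumulants in $d=1$, $2$ and $3$ are, respectively,
\begin{equation}
\label{examples}
\kappa_4\sim\frac{16S}{\sqrt\pi}\,t^{3/2},\qquad
\kappa_4\sim\frac{6S}{\pi}\,t\ln t,\qquad
\kappa_6\sim-120S\Big(\frac t\pi\Big)^{3/2}.
\end{equation}
The single number $S$ fixes the whole hierarchy. All normalised cumulants
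$\kappa_{2n}/m_2^n$ with $2n>d+2$ decay with the same power $t^{-d/2}$, instead
of the power $t^{1-n}$ found for independent increments.

The theorem covers Poisson-distributed spheres of reduced mobility at any
density and contrast. It also covers the frozen analogue of the minimal
diffusing-diffusivity model, $D(y)\propto|Y(y)|^2$. Here $Y$ has $d+3$
independent, identically distributed components, each a smooth centred
stationary Gaussian field with compactly supported covariance. In equilibrium
$D$ is then gamma distributed with shape $(d+1)/2$, the choice that produces a
Laplace PDF at short times \cite{postnikov}. Since $\E\tau^p<\infty$ for
$p<(d+3)/2$, this example satisfies our hypothesis for all $d\ge2$.

\subsection{Diffusing-diffusivity models}

Consider the annealed model $D(t)=|Y(t)|^2$, where $Y$ is any centred Gaussian
process with continuous covariance, independent of the thermal noise. Let
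$\mathcal{K}_t$ be its covariance operator on $[0,t]$. Then
$F=\det(1+2k^2\mathcal{K}_t)^{-1/2}$, and hence
\begin{equation}
\kappa_{2n}(t)=\frac{2^{n-1}(2n)!}{n}\,\mathrm{tr}\,\mathcal{K}_t^n\ge0 .
\end{equation}
In the minimal model \cite{prx}, $Y$ is an Ornstein-Uhlenbeck process. Then
$\|\mathcal{K}_t\|=O(1)$ and $\mathrm{tr}\,\mathcal{K}_t=O(t)$, so all cumulants
are $O(t)$. For $S>0$, Theorem \ref{main} shows that this growth is wrong at
every order $2n\ge d+2$.

A longer memory of $Y$ cannot repair the model, because (\ref{law}) and
(\ref{law2}) are negative for odd $n$. For $d\le4$ the sign of the sixth
cumulant at long times thus distinguishes these frozen landscapes from
\emph{every\/} model of this Gaussian class.

\subsection{Mobile-immobile models}

Let mobile particles have diffusivity $D_m$, and let them enter traps with
release rate in $d\lambda$ at the rate $\beta(d\lambda)$, where
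$\int\beta(d\lambda)/\lambda<\infty$. The mobile and trapped concentrations
obey the multi-rate equations \cite{haggerty,doerries}
\begin{equation}
\label{mim}
\partial_tn(d\lambda)=\beta(d\lambda)n_m-\lambda n(d\lambda),\qquad
\partial_t\Big[n_m+\int n(d\lambda)\Big]=D_m\nabla^2n_m .
\end{equation}
The equations in \cite{review} correspond to a single value of $\lambda$. We
start from the origin with equilibrium populations. The mobile fraction is then
$f=(1+\int\beta(d\lambda)/\lambda)^{-1}$, and the probability to be immobile
throughout $[0,t]$ is
\begin{equation}
w(t)=f\int e^{-\lambda t}\,\frac{\beta(d\lambda)}{\lambda}.
\end{equation}

\begin{theorem}
\label{partner}
(a) For every landscape of section \ref{model} there is exactly one pair
$(D_m,\beta)$ for which (\ref{mim}) has the same $m_2(t)$ and $m_4(t)$ as the
quenched process for all $t$. It has $D_m=\E D$ and $f=1/\E D$. We call this
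model the annealed partner of the landscape.

(b) Under the hypotheses of Theorem \ref{main}, its conclusions also hold for
the cumulants of the partner, with the same amplitudes in (\ref{law}) and
(\ref{law2}). If $S>0$, then
\begin{equation}
\label{w}
w(t)\sim S\,(4\pi t)^{-d/2},
\end{equation}
and the rate density $w''(t)/f$ of trapping events of duration $t$ decays as
$t^{-2-d/2}$.
\end{theorem}

The idea of replacing a static medium by a memory kernel has a long history. It
includes a formally exact kernel that couples space and time \cite{klafter}, a
perturbative treatment of random retardation \cite{dentz}, and an asymptotic
mapping of the transient trap model onto a continuous time random walk
\cite{burov}. In Theorem \ref{partner} the kernel is local in space and its
rates are non-negative at any disorder strength.

\begin{proof}[Proof of part (a)]
Fourier-Laplace transformation of (\ref{mim}) gives, for the total
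concentration,
\begin{equation}
\hat F_*(k,s)=\frac1s-\frac{fD_mk^2\varphi(s)}{s^2(k^2+\varphi(s))},\qquad
\varphi(s)=\frac{s}{D_m}\Big(1+\int\frac{\beta(d\lambda)}{s+\lambda}\Big).
\end{equation}
The MSDs agree if and only if $fD_m=1$. In that case $\hat F_*$ has the form
(\ref{Fhat}) with
\begin{equation}
\label{Gstar}
G_*(k,s)=\frac1{k^2+\varphi(s)},\qquad\text{and}\qquad
\hat w(s)=\frac{s-\varphi(s)}{s^2}.
\end{equation}
The fourth moments then agree if and only if $\varphi=1/U$.

A Stieltjes function is one of the form
$c_0/s+c_1+\int\rho(d\lambda)/(s+\lambda)$ with $c_0,c_1\ge0$ and a measure
$\rho$ on $(0,\infty)$. This representation is unique, the class is closed
under finite pointwise limits, and if $U\ne0$ belongs to it then so does
$1/(sU)$ \cite[chapters 2, 6 and 7]{ssv}.

Let $L^2$ be the space of square-integrable functions of the landscape, and let
$\nabla$ generate the translations on it. If $\tau$ and $D$ are bounded, the
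Feynman-Kac formula gives
\[
U(s)=(1,(s\tau-\nabla^2)^{-1}1)
=\big(D^{1/2},(s-D^{1/2}\nabla^2D^{1/2})^{-1}D^{1/2}\big).
\]
This is a Stieltjes function by the spectral theorem. The general case follows
by cutting off $\tau$ and using dominated convergence, justified by
(\ref{jensen}).

Next write $sU(s)=\int_0^\infty\E\exp(-sA(v/s))\,dv$. The integrand is at most
$C\min(1,v^{-2})$. As $s\to0$, $sA(v/s)\to v$ in probability by the ergodic
theorem. As $s\to\infty$, $sA(v/s)\to v\tau(0)$ in $L^1$. Thus $sU$ tends to
$1$ and to $\E D$ in these two limits, and
\[
\frac1{sU(s)}=f+\int\frac{\rho(d\lambda)}{s+\lambda},\qquad
f=\frac1{\E D},\qquad f+\int\frac{\rho(d\lambda)}\lambda=1 .
\]
The unique solution of $\varphi=1/U$ is therefore $D_m=1/f$ and $\beta=\rho/f$.
Its mobile fraction is $f$, so $fD_m=1$ as required.
\end{proof}

\subsection{Cutoff approach}
\label{cutoff}

Neither $\tau$ nor $D$ need be bounded. We first show that their extreme values
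can be removed. Norms $\|\cdot\|_r$ refer to the law of the landscape.

\begin{lemma}
\label{stable}
Let $\tau$ and $\tau'$ be jointly stationary landscapes as in section
\ref{model}, and let $r>1$. For all $t$, their moments of order $2n$ differ by
at most $Ct^n\|\tau-\tau'\|_r$. The same holds for their cumulants, and for the
moments and cumulants of their partners. The constant depends only on $n$, $r$
and finitely many moments of $D$ and $D'$.
\end{lemma}

\begin{proof}
We have $|(t-A)_+-(t-A')_+|\le|A-A'|\mathbf{1}_{\min(A,A')<t}$, and
$\E[|A(u)-A'(u)|^r\mid B]^{1/r}\le u\|\tau-\tau'\|_r$. Apply H\"older's
inequality conditionally on $B$ in (\ref{moments}), and use (\ref{jensen}).
This bounds $|m_{2n}-m'_{2n}|$ by
\[
C\|\tau-\tau'\|_r\int_0^\infty u^{n-1}\min\{1,t/u\}^{q(1-1/r)}du,
\]
which proves the claim for large $q$.

By (\ref{Gstar}), the partner's moment of order $2n$ has the Laplace transform
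$(2n)!\,U^{n-1}/s^2$. The function $U$ is the transform of a measure whose mass
on $[0,t]$ is $\int\Pr(A(u)\le t)du\le Ct$. Factorising $U^{n-1}-U'^{\,n-1}$
expresses the difference of the partners' moments as $m_4-m_4'$ convolved with
$n-2$ such measures. This gives the same bound. Finally, $\kappa_{2n}$ is a
polynomial in the moments, homogeneous of total order $2n$.
\end{proof}

Put $a=1/2$ for $d=1$ and $a=1$ for $d\ge2$. The hypothesis on $p$ says that
$a(p-1)>d/2$. We can thus choose $\theta\in(0,a/2]$ and $r\in(1,2)$ with
$(a-\theta)(p/r-1)>d/2$. For large $t$ let
\begin{equation}
M=t^{a-\theta},
\end{equation}
and let $\tau_t$ be $\min\{\max(\tau,1/t),M\}$ divided by its mean.

We have $\|(\tau-M)_+\|_r\le CM^{1-p/r}$. The effect of the lower cutoff is
$O(t^{-\infty})$, that is, smaller than any power of $t$. Hence
\begin{equation}
\label{cut}
\|\tau-\tau_t\|_r=O(t^{-d/2-\delta}),\qquad
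\|\tau-\tau_t\|_2=O(t^{-\delta}),\qquad\|\tau-\tau_t\|_p\to0 .
\end{equation}
Here and below $\delta>0$ may decrease from line to line. The field $\tau_t$
has range $\ell$, and the moments $\E\tau_t^p$ and $\E\tau_t^{-q}$ are bounded
uniformly in $t$.

By Lemma \ref{stable} the cutoff changes $\kappa_{2n}(t)$ by
$O(t^{n-d/2-\delta})$, which is within the error terms of Theorem \ref{main}.
In the next two sections we therefore work with $\tau_t$ and drop its subscript,
keeping all constants independent of $t$. We set $\eta=\tau-1$ and note that
$|\eta|\le CM$ and $\tau\ge1/(2t)$.

\subsection{Multiple-scattering approach}
\label{scatter}

We use the projected perturbation series of multiple-scattering theory (compare
\cite{denteneer}, and \cite{bourgain} for a rigorous use at weak disorder). We
stop it at a finite order and estimate the remainder. The small parameter is
the frequency $s$, so the disorder need not be weak.

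We write $f_1\lesssim f_2$ for $|f_1|\le C(\ln t)^Cf_2$, and we consider complex
$k$ and $s=|s|e^{i\vartheta}$ in the region
\begin{equation}
\label{region}
\frac1t\le|s|\le\frac{(\ln t)^2}{t},\qquad|\vartheta|\le\frac{3\pi}4,\qquad
|k|\le\frac1{6\sqrt t}.
\end{equation}
On $L^2$ let $Q=1-\E$ and $R=(s-(\nabla+ike_1)^2)^{-1}$, where $e_1$ is the
first unit vector. These operators commute. For a fixed large integer $N$
define
\begin{equation}
T_j=\E\big[\eta(RQ\eta)^{j-1}1\big],\qquad W(k,s)=\sum_{j=2}^N(-s)^{j-2}T_j .
\end{equation}

Let $g_\zeta(z)=(4\pi\zeta)^{-d/2}e^{-|z|^2/4\zeta}$ be the heat kernel. We
represent each $R$ as a time integral along the ray
$\zeta_i=u_ie^{-i\vartheta/2}$, $u_i>0$. This gives
\begin{equation}
\label{Tj}
T_j=\int e^{-s\zeta+ik\xi}\,b_j\prod_{i=1}^{j-1}g_{\zeta_i}(z_i)\,dz_i\,d\zeta_i,
\qquad b_j=\E[\eta(y_1)Q\eta(y_2)Q\cdots Q\eta(y_j)].
\end{equation}
Here $z_i=y_{i+1}-y_i$, $\zeta=\sum\zeta_i$, $\xi=e_1\cdot\sum z_i$, and each
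$Q$ acts on everything to its right. Put $u=\sum u_i$. Since
$\cos(3\pi/8)>1/3$, $|k|^2\le|s|/36$ and $\xi^2/u\le\sum|z_i|^2/u_i$, we have
\begin{equation}
\label{gauss}
|e^{-s\zeta+ik\xi}|\le e^{-|s|u/6+\xi^2/(24u)},\qquad
e^{\xi^2/(24u)}\prod_i|g_{\zeta_i}(z_i)|\le C\prod_ig_{6u_i}(z_i).
\end{equation}
All estimates thus reduce to the positive quantity
\[
I_j(u)=\int_{u_1+\dots+u_{j-1}=u}\int|b_j|\prod_ig_{6u_i}(z_i)\,dz_i .
\]

\begin{lemma}
\label{diagram}
With $\mu_{jh}=\min\{M^{j-2h},M^{(j-p)_+}\}$,
\[
I_j(u)\le C\sum_{1\le h\le j/2}\mu_{jh}\,(1+u)^{j-2-d/2-a(j-h-1)}\ln^j(2+u).
\]
\end{lemma}

\begin{proof}
Link two indices when their points are within the distance $\ell$, and call the
connected components blocks. The fields on different blocks are independent.
Expanding each $Q=1-\E$ writes $b_j$ as a signed sum of $2^{j-1}$ products of
moments. We obtain three facts.

(i) If some block has only one element, then $b_j=0$, because $\E\eta=0$.

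(ii) If for some $i<j$ no block meets both $\{1,\dots,i\}$ and
$\{i+1,\dots,j\}$, then $b_j=0$. Indeed, $Q\eta(y_{i+1})\cdots Q\eta(y_j)$ is
then centred and independent of $\eta(y_1),\dots,\eta(y_i)$.

(iii) By H\"older's inequality, $|b_j|\le2^{j-1}\prod\E|\eta|^{l}$, where $l$
runs over the block sizes. For $l\ge2$ we have
$\E|\eta|^l\le C\min\{M^{l-2},M^{(l-p)_+}\}$. With $h$ blocks this gives
$|b_j|\le C\mu_{jh}$.

Now fix a partition into $h$ blocks that is not excluded by (i) or (ii).
Consecutive indices $i<i'$ within a block impose the constraint
$|z_i+\dots+z_{i'-1}|\le j\ell$. These $j-h$ linear forms are independent,
since they belong to the edges of a forest. By (ii), their $(j-h)\times(j-1)$
coefficient matrix has no zero column. Hence \emph{any\/} prescribed column can
be completed to a set $\mathcal{B}$ of $j-h$ independent columns.

Prescribe the column $i_*$ for which $u_{i_*}$ is largest, so that
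$u_{i_*}\ge u/(j-1)$. Once the $z_i$ with $i\notin\mathcal{B}$ are fixed, the
constraints confine each remaining $z_i$ to a ball of radius $C\ell$. The
Gaussian probability of the constraints is therefore at most
$C\prod_{i\in\mathcal{B}}(1+u_i)^{-d/2}$.

The index $i_*$ contributes $C(1+u)^{-d/2}$. We integrate the other $j-2$ times
over $[0,u]$. Each of the $j-h-1$ times in $\mathcal{B}$ gives at most
$C(1+u)^{1-a}\ln(2+u)$, and each of the other $h-1$ gives $u$. Summing over
$i_*$ and over the partitions proves the lemma.
\end{proof}

The next lemma isolates the leading singularity of $W$. Let $\sigma(s)$ be the
constant term of the Laurent expansion of
$(4\pi)^{-d/2}\Gamma(1-\gamma)s^{\gamma-1}$ at $\gamma=d/2$. For odd $d$ this
is simply the value at $\gamma=d/2$. For even $d$ it is a combination of
$s^{d/2-1}\ln s$ and $s^{d/2-1}$.

\begin{lemma}
\label{self}
In the region (\ref{region}),
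\begin{equation}
\label{W}
W(k,s)=P(k,s)+S\sigma(s)+O(t^{1-d/2-\delta}).
\end{equation}
Here $P$ is a polynomial whose degree is bounded in terms of $d$ and whose
coefficients converge as $t\to\infty$. Moreover, for $2N>p$,
\begin{equation}
\label{psi}
\|(sRQ\eta)^N1\|_2^2\lesssim t^{-\theta(2N-p)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $K_j=|s|^{j-2}\int_0^\infty e^{-|s|u/12}I_j(u)\,du$. By (\ref{gauss}),
$|s^{j-2}T_j|\le CK_j$. Lemma \ref{diagram} gives
\begin{equation}
\label{Kj}
K_j\lesssim\sum_h\mu_{jh}\big[t^{2-j}+t^{1-d/2-a(j-h-1)}\big]
\lesssim t^{2-\min(j,p)-\theta(j-p)_+}+t^{1-d/2-\theta(j-2)} .
\end{equation}
For the first term we used $M\le t^{1-\theta}$. For the second we used
$M^{j-2h}t^{-a(j-h-1)}=t^{-\theta(j-2h)-a(h-1)}$ and $a\ge2\theta$. We now
distinguish three groups of terms in $W$.

\emph{Terms with $j\ge3$ and $j>1+d/2$.} By (\ref{Kj}) they are
$O(t^{1-d/2-\delta})$.

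\emph{Terms with $3\le j\le1+d/2$.} Here $a=1$, $j<p$ and $h\le j-2$, so
\[
I_j(u)\le C(1+u)^{j-3-d/2}\ln^j(2+u).
\]
Put $\nu=(d+3)/2-j>0$. Then $\int u^\nu I_j(u)\,du\le C$.

Give $k$ weight one and $s$ weight two. The function $e^{-s\zeta+ik\xi}$
differs from its Taylor polynomial of weighted degree less than $2\nu$ by at
most $C(|s|u)^\nu e^{\xi^2/(24u)}$. To see this, note that
$\exp(-\epsilon^2s\zeta+i\epsilon k\xi)$ is bounded by $Ce^{\xi^2/(24u)}$ on
the disc $|\epsilon|\le(|s|u)^{-1/2}$. Cauchy's inequality bounds its $m$th
coefficient by $C(|s|u)^{m/2}e^{\xi^2/(24u)}$. For $|s|u\le1/4$ we sum the tail
of the series. For $|s|u>1/4$ we bound the polynomial and the function
separately, the latter by (\ref{gauss}).

Inserting this in (\ref{Tj}) shows that $s^{j-2}T_j$ is a polynomial plus
$O(|s|^{(d-1)/2})$. The coefficients are absolutely convergent integrals, and
by Cauchy's theorem they do not depend on the ray. As $t\to\infty$, $b_j$
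converges pointwise by (\ref{cut}), and it is dominated by the bound used in
Lemma \ref{diagram}. Hence the coefficients converge.

\emph{The term $j=2$.} We have
$T_2=\int\chi(y)e^{ike_1\cdot y}\mathcal{G}_s(y)\,dy$, where $\mathcal{G}_s$ is
the Green function of $s-\nabla^2$. The covariance $\chi$ is bounded and
supported in $|y|\le\ell$. On this ball, the small-argument series of the
modified Bessel function of order $d/2-1$ gives, uniformly,
\[
\mathcal{G}_s(y)=\sum_{0\le m\le d/2-1}\alpha_m(y)s^m+\sigma(s)+O(|s|^{(d-1)/2}),
\]
with integrable $\alpha_m$. Expanding $e^{ike_1\cdot y}$ shows that $T_2$ is a
polynomial with convergent coefficients, plus $\sigma(s)\int\chi$, plus an
error $\lesssim t^{-(d-1)/2}$. By (\ref{cut}), $\int\chi=S+O(t^{-\delta})$. This
proves (\ref{W}).

Finally, the left side of (\ref{psi}) is $|s|^{2N}$ times a chain of the form
(\ref{Tj}) with $j=2N$, in which the links are $R^*$, $R$ or, in the middle,
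$R^*R$. By (\ref{gauss}) the kernel of the middle link is bounded by
\[
C\int ue^{-|s|u/6}g_{6u}\,du\le\frac C{|s|}\int e^{-|s|u/12}g_{6u}\,du .
\]
The left side of (\ref{psi}) is thus at most $C|s|K_{2N}$, and (\ref{Kj})
completes the proof.
\end{proof}

\subsection{Long-time cumulants}
\label{inversion}

We now prove Theorem \ref{main} and the first statement of Theorem
\ref{partner}(b).

\emph{The averaged resolvent.} By the Feynman-Kac formula, $G=\E[H^{-1}1]$ with
$H=s\tau-(\nabla+ike_1)^2$. For $|\vartheta|\le3\pi/4$, a small constant $c$
and $|k|^2\le c|s|/t$, we have
\[
\mathrm{Re}\,e^{-i\vartheta/2}(v,Hv)\ge
\frac13\Big(\|\nabla v\|^2+\frac{|s|}{2t}\|v\|^2\Big)
-2|k|\,\|v\|\,\|\nabla v\|-|k|^2\|v\|^2\ge\frac{|s|}{12t}\|v\|^2 ,
\]
and likewise for the adjoint. So $H^{-1}$ is analytic there, and
$\|H^{-1}\|\le12t/|s|$.

Let $\psi_j=(-sRQ\eta)^j1$. Since $H=R^{-1}+s\eta$, a telescoping sum gives
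\[
H\sum_{j=0}^N\psi_j=k^2+s-s^2W+s\eta\psi_N .
\]
Apply $H^{-1}$ and average. As $\E\psi_j=0$ for $j\ge1$, we obtain
\begin{equation}
1=(k^2+s-s^2W)\,G+s\,\E[H^{-1}(\eta\psi_N)].
\end{equation}
By (\ref{W}), $sW\lesssim t^{-a}$, so the factor multiplying $G$ has modulus at
least $|s|/2$. For any given $L$ we can now choose $N$ in (\ref{psi}) so large
that
\begin{equation}
\label{G}
G=\frac1{k^2+s-s^2W}+O(t^{-L})
\end{equation}
for $s$ as in (\ref{region}) and $|k|\le\sqrt c/t$. Cauchy's inequality on this
small disc costs only a factor $Ct^{2n}$ for the Taylor coefficients in $k$ up
to order $2n$. This is harmless, since $L$ is arbitrary.

\emph{Laplace inversion.} The Taylor coefficients of $\hat F$ in $k$ are
analytic in the sector, decay as $|s|\to\infty$, and are bounded by a power of
$t$ for $|s|\ge1/t$. We invert them along the Hankel contour formed by the arc
$|s|=1/t$ and the rays $\vartheta=\pm3\pi/4$. The part with $|s|>(\ln t)^2/t$
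contributes $O(t^{-\infty})$. Call the remaining part $\mathcal{C}$.

Inserting (\ref{G}) in (\ref{Fhat}), we see that the Taylor coefficients of
$F(\cdot,t)$ up to order $2n$ agree with those of
\begin{equation}
\tilde F(k)=\frac1{2\pi i}\int_{\mathcal{C}}e^{st}\,\Phi[W]\,ds,\qquad
\Phi[W]=\frac{1+(k^2-s)W}{k^2+s-s^2W},
\end{equation}
up to an arbitrarily high negative power of $t$. The same is then true of the
coefficients of their logarithms. The function $\tilde F$ is analytic on the
much larger disc $|k|\le1/(6\sqrt t)$. There, by (\ref{W}),
\begin{equation}
\label{split}
\Phi[W]-\Phi[P]=\frac{k^4(W-P)}{(k^2+s-s^2W)(k^2+s-s^2P)}
=\frac{Sk^4\sigma(s)}{(k^2+s)^2}+O(t^{1-d/2-\delta}).
\end{equation}
The contour has length $\lesssim1/t$, so the last term contributes
$O(t^{-d/2-\delta})$ to $\tilde F$.

\emph{The regular part.} By Rouch\'e's theorem, $\Phi[P]$ has exactly one pole
$s=-\omega(k)$ near the origin. The functions $\omega(k)=k^2+O(k^4)$ and the
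residue $Z(k)=1+O(k^2)$ are analytic and bounded on a disc independent of $t$.
Their Taylor coefficients converge together with those of $P$. Closing
$\mathcal{C}$ by an arc on the left shows that $\Phi[P]$ contributes
$Z(k)e^{-\omega(k)t}+O(t^{-\infty})$.

\emph{The singular part.} Extend $\mathcal{C}$ to the full Hankel contour, again
at a cost $O(t^{-\infty})$. For $\gamma<1$ the convolution theorem gives
\begin{align*}
\frac{e^{k^2t}}{2\pi i}\int e^{st}\,
\frac{k^4\Gamma(1-\gamma)s^{\gamma-1}}{(k^2+s)^2}\,ds
&=k^4\int_0^t(t-u)u^{-\gamma}e^{k^2u}du\\
&=\sum_{n\ge2}\frac{k^{2n}\,t^{n-\gamma}}{(n-2)!\,(n-\gamma)(n-1-\gamma)} .
\end{align*}
The first and last expressions are meromorphic in $\gamma$, so they agree for
all $\gamma$. Let $\Lambda_n(t)$ be the constant Laurent term of
$t^{n-\gamma}/[(n-\gamma)(n-1-\gamma)]$ at $\gamma=d/2$. Then
\[
\Lambda_n(t)=
\begin{cases}
O(t^{1/2}),&2n<d+2,\\
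t(\ln t-1),&2n=d+2,\\
t^{n-d/2}/[(n-\frac d2)(n-1-\frac d2)],&2n>d+2.
\end{cases}
\]
On our disc the singular contribution is $\lesssim t^{-d/2}$, while
$Ze^{-\omega t}=e^{-k^2t}(1+O(1/t))$. Taking the logarithm, we find
\begin{equation}
\label{logF}
\ln\tilde F(k)=-\omega(k)t+\ln Z(k)
+\frac{S}{(4\pi)^{d/2}}\sum_{n\ge2}\frac{k^{2n}\Lambda_n(t)}{(n-2)!}
+O(t^{-d/2-\delta}).
\end{equation}
The coefficient of $k^{2n}$ in $\ln F$ is $(-1)^n\kappa_{2n}/(2n)!$. By Cauchy's
inequality on $|k|=1/(6\sqrt t)$, the error in (\ref{logF}) contributes
$O(t^{n-d/2-\delta})$ to it. The first two terms contribute $t$ times a
convergent coefficient, plus $O(1)$. Theorem \ref{main} follows.

\emph{The partner.} By (\ref{Gstar}), $G_*=U/(1+k^2U)$ with $|U|\le12t/|s|$.
Hence $G_*$ has the same analyticity and polynomial bounds as $G$. Setting
$k=0$ in (\ref{G}) shows that $G_*$ obeys (\ref{G}) with $W(0,s)$ in place of
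$W(k,s)$. This replaces $P(k,s)$ by $P(0,s)$ in (\ref{W}) and leaves
$S\sigma(s)$ unchanged. The argument above, together with Lemma \ref{stable},
therefore applies to the partner as well.\qed

\subsection{Trapping-time statistics}

It remains to prove (\ref{w}) for the original landscape. Take real
$s\in[1/t,2/t]$, and let $U_t$ belong to the cutoff landscape $\tau_t$. The
Laplace transform of the bound on $m_4$ in Lemma \ref{stable} gives
$|U-U_t|\le Cs^{-1}\|\tau-\tau_t\|_r$. Jensen's inequality gives
$U,U_t\ge1/s$. Combining these with (\ref{Gstar}), (\ref{cut}), (\ref{W}) and
(\ref{G}), we obtain
\[
\hat w(s)=P(0,s)+S\sigma(s)+O(t^{1-d/2-\delta}).
\]

Fix $m>\max(\deg P,d/2)$ and $\epsilon\in(0,1)$. Take the $m$th divided
difference at equally spaced points spanning $[1/t,(1+\epsilon)/t]$. This
annihilates $P$. Since $(-1)^m\hat w^{(m)}$ is decreasing, $(-1)^mm!$ times the
divided difference of $\hat w$ lies between the values of this derivative at
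the two endpoints. Letting $t\to\infty$ and then $\epsilon\to0$ gives, as
$s\to0$,
\[
\int_0^\infty u^mw(u)e^{-su}du\sim S(-1)^m\sigma^{(m)}(s)
=\frac{S\,\Gamma(m+1-d/2)}{(4\pi)^{d/2}}\,s^{d/2-1-m}.
\]
Karamata's Tauberian theorem \cite[section 1.7]{bgt} yields
\[
\int_0^tu^mw(u)\,du\sim\frac{S\,t^{m+1-d/2}}{(4\pi)^{d/2}(m+1-d/2)}.
\]
As $w$ is monotone, differencing between $t$ and $(1+\epsilon)t$ gives
(\ref{w}). The derivatives of $w$ are monotone too, so the same differencing
argument, applied twice more, gives $w''(t)\sim\frac d2(\frac d2+1)w(t)/t^2$.
This completes the proof of Theorem \ref{partner}.\qed

\section{Conclusions}

A frozen landscape with $S>0$ leaves an anomalous signature in the displacement
statistics in every dimension. Raising the dimension only moves this signature
to a higher cumulant, with the threshold at order $d+2$. In three dimensions
the kurtosis relaxes as in annealed models with a finite memory time, while the
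sixth cumulant is negative and grows as $t^{3/2}$. Since all anomalous
amplitudes are fixed by $S$, their ratios offer a parameter-free test for
static disorder.

Annealed modelling remains possible if the memory is chosen correctly. The
partner model reproduces the MSD and the kurtosis exactly, and all anomalous
cumulants to leading order. Its probability of remaining immobile, equation
(\ref{w}), is asymptotically $S$ times the Brownian return density. Returns to
the same region thus act like trapping events with a power-law duration. The
two processes are not identical, however: the partner's PDF has an atom of mass
$w(t)$ at the origin.

Our results concern equilibrium initial conditions and, apart from Theorem
\ref{partner}(a), landscapes of finite range. If $\tau$ has a tail exponent
$\alpha$, a fraction of order $t^{1-\alpha}$ of the particles starts in regions
with $\tau>t$. This suggests that the condition $p>1+d/2$ cannot be
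substantially relaxed, but we have not proved it. The one-dimensional Laplace
landscape, for which $\E\tau^2$ diverges logarithmically, lies just outside
Theorem \ref{main}. The scaling $t^{1/d}$ of the tail length in Lennard-Jones
liquids, the other open problem raised in \cite{review}, is not addressed here.

\end{document}
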